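\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
\vspace*{3cm}

{\Large \bf Charge cumulants in a final state\\ with QGP and direct pions}

\vspace{3cm}

\begin{abstract}
Pions produced outside the quark-gluon plasma (QGP) are known to dilute the
suppression of the charge variance. We determine when they can remove the plasma
signal from the cumulants of all orders. Necessary and sufficient conditions are
found for a set of cumulants to come from large ideal hadronic sources with
arbitrary acceptances. For a plasma of quarks with charge $1/3$, an admixture of
direct pions can fulfil these conditions if and only if its fraction reaches a
threshold, which is given in closed form and equals $3.7\%$ for a narrow bin. If
the direct pions come from only $J$ sources, the cumulants up to order $4J+4$
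reveal the plasma at any dilution, and this order cannot be lowered.
\end{abstract}

\end{center}
\vspace{2cm}

\end{titlepage}

\par
Quarks carry smaller charges than hadrons. It was therefore proposed
\cite{JK,AHM} to look for the quark-gluon plasma (QGP) in the ratio $R$ of the
variance of the charge $Q$ in a rapidity bin to the mean charged multiplicity in
this bin. Corrections for charge conservation \cite{BJK} and for diffusion
\cite{SS} soon followed. Fia{\l}kowski and Wit \cite{FW} observed that a fraction
$r$ of the pions will be produced ``directly'', outside the plasma, and obtained
\begin{equation}
R=[r+(1-r)s](1-p).
\label{FW}
\end{equation}
Here $p$ is the probability of falling into the bin, and $s$ is the suppression
factor of the pure plasma, equal to $1/9$ for their effective quarks of charge
$\pm1/3$. They concluded that a strong signal should not be expected.

\par
The ratio has since been measured at the LHC \cite{ALICE}. Parra et al.\
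\cite{Parra} analyzed the data including resonances, kinematic cuts and local
charge conservation. They found moderate evidence for the plasma, although a
hadron gas remains acceptable if its charge is balanced over a very short range.
A recent hydrodynamical calculation also favours the plasma \cite{Sav}. In both
cases the answer rests on a particular model of the hadronic alternative.

\par
More information is contained in the higher cumulants $\kappa_n$ of $Q$
\cite{EKR,Chr}. In the grand canonical ensemble one can combine them so that unit
charges drop out \cite{Baz}, but conservation laws spoil this cancellation. The
effect of global conservation can now be calculated to any order
\cite{BKS,SAM,SAM3}. Local conservation with a Gaussian kernel was treated up to
the sixth order by Ciacco et al.\ \cite{Cia}, who showed, for the baryon number,
that it can even make $\kappa_6$ negative. These papers lead from a given model
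to its cumulants. To our knowledge, it has not been determined which cumulants
are possible when the sources are unknown.

\par
The present note solves this inverse problem for ideal sources and applies the
solution to the mixture of Ref.~\cite{FW}. First we describe all the cumulants
which such sources can produce. Then we find the smallest $r$ at which direct
pions can hide the plasma at every order, and the order needed to uncover it when
the number of direct sources is finite.

\par
We start with one neutral source. It emits $n$ positive and $n$ negative pions
with the canonical weight $(N/2)^{2n}/(n!)^2$, and each pion falls into the bin
independently with probability $p$. A pair contributes to
$\langle e^{tQ}\rangle$ the factor
\begin{equation}
(1-p+pe^t)(1-p+pe^{-t})=1+xv,\qquad x=4p(1-p),\quad v=\sinh^2\frac t2 .
\end{equation}
The sum over $n$ gives the known generating function of cumulants \cite{BKS}
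\begin{equation}
K(t)\equiv\ln\langle e^{tQ}\rangle=\ln\frac{I_0(N\sqrt{1+xv})}{I_0(N)}
=N\left(\sqrt{1+xv}-1\right)+O(1).
\label{one}
\end{equation}
The estimate is uniform for small complex $t$, so it holds for each cumulant.
Unless stated otherwise, we keep only the terms proportional to the multiplicity.
The source then has variance $Nx/4$ and puts on average $Np$ pions into the bin.
Independently produced neutral pairs, such as those from $\rho^0$ decays, give
$K=\kappa_2(\cosh t-1)=2\kappa_2v$ for any charge-symmetric correlation within a
pair. This is the limit of (\ref{one}) for $x\to0$ at fixed variance.

\par
Let us now add any number of independent sources of these two kinds, each with its
own size and acceptance. If $d\nu(x)$ is the variance contributed by the sources
with a given $x$, we have
\begin{equation}
K(t)=\int_{[0,1]} d\nu(x)\,\frac4x\left(\sqrt{1+xv}-1\right).
\label{had}
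\end{equation}
We call a set of cumulants {\it hadronic} if it follows from (\ref{had}) with
some finite positive measure $\nu$, continuous measures being limits of finite
sums. Global conservation corresponds to a single source. Local conservation
corresponds to sources spread in rapidity, whose pions propagate independently
with any kernel and pass any charge-symmetric cuts. In particular, the ideal gas
baseline of Ref.~\cite{Cia}, Eqs.~(27)--(29) there, is of this form, with $p$
equal to the acceptance smeared by a Gaussian.

\par
To recover $\nu$ from the cumulants, we define for any even $K$ the numbers $M_k$
by
\begin{equation}
F(v)\equiv\frac{K'(t)}{\sinh t}=\frac12\frac{dK}{dv}
=\sum_{k\ge0}M_k\,\frac{(1/2)_k}{k!}\,(-v)^k ,
\end{equation}
where $(a)_k=a(a+1)\cdots(a+k-1)$. Each $M_k$ is a fixed linear combination of
$\kappa_2,\dots,\kappa_{2k+2}$. Its coefficients can be read off from the example
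$K=\cosh qt-1$, in which $\kappa_{2m}=q^{2m}$ and
$F=q\sinh qt/\sinh t=q^2\,{}_2F_1(1+q,1-q;3/2;-v)$ \cite{AS}. We get
\begin{equation}
M_k=q^2\prod_{j=1}^k\frac{j^2-q^2}{j^2-1/4}
\qquad\mbox{with each $q^{2m}$ replaced by $\kappa_{2m}$.}
\end{equation}
This relation is triangular and invertible. Its first terms are
\begin{equation}
M_0=\kappa_2,\qquad M_1=\frac43(\kappa_2-\kappa_4),\qquad
M_2=\frac{16}{45}(4\kappa_2-5\kappa_4+\kappa_6).
\label{M}
\end{equation}
For a polynomial $f(x)$ we denote by $M[f]$ the result of replacing each $x^k$ by
$M_k$. It is an observable, and it is additive for independent sources.

\par
Eq.~(\ref{had}) is equivalent to
\begin{equation}
F(v)=\int\frac{d\nu(x)}{\sqrt{1+xv}},\qquad\mbox{that is,}\qquad
M_k=\int x^k\,d\nu(x).
\label{mom}
\end{equation}
By Hausdorff's theorem \cite{Wid}, a sequence consists of the moments of a
positive measure on $[0,1]$ exactly when all its alternating differences are
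non-negative. Therefore {\it the cumulants of a symmetric charge distribution are
hadronic if and only if}
\begin{equation}
M[x^k(1-x)^l]\ge0\qquad\mbox{\it for all }k,l=0,1,2,\dots
\label{crit}
\end{equation}

\par
Up to the sixth order the allowed region is elementary. The point
$(M_1/M_0,M_2/M_0)$ ranges over the convex hull of the arc $(x,x^2)$, that is,
over $M_1^2/M_0\le M_2\le M_1$. With $\rho=\kappa_4/\kappa_2$ this reads
\begin{equation}
\frac14\le\rho\le1,\qquad
1-5\rho(1-\rho)\le\frac{\kappa_6}{\kappa_2}\le\frac{5\rho-1}{4}.
\label{six}
\end{equation}
Thus the negative values of $\kappa_6/\kappa_2$ found in Ref.~\cite{Cia} have the
sharp lower limit $-1/4$, whatever the propagation kernel and the cuts.

\par
We turn to the plasma. As in Ref.~\cite{FW}, it consists of effective quarks with
charges $\pm q$. Each of them brings its charge into the bin with probability $p$
and counts there as one pion. This $p$ need not equal that of any direct source.
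We take $0<q<1/2$ and, for the moment, conserve the charge of the plasma
separately. Replacing $t$ by $qt$ in (\ref{one}) we obtain
\begin{equation}
K_P(t)=N_P\left(\sqrt{1+b\sinh^2(qt/2)}-1\right),\qquad b=4p(1-p),
\label{KP}
\end{equation}
with variance $\sigma^2=N_Pbq^2/4$ and multiplicity $n_P=N_Pp$ in the bin. If one
direct source with the same $p$ is added, the second cumulant reproduces
(\ref{FW}) with $s=q^2$.

\par
We shall write $K_P$ in the form (\ref{had}) with a measure which is not
positive. Let $c=\cosh(t/2)=\sqrt{1+v}$. This variable maps the strip
$|{\rm Im}\,t|<2\pi$, with $t$ and $-t$ identified, onto the plane cut along
$c\le-1$. With $\zeta=qt/2$ we have
\begin{equation}
K_P'(t)=\frac{2\sigma^2}{q}\,
\frac{\sinh\zeta\,\cosh\zeta}{\sqrt{1-b+b\cosh^2\zeta}} .
\label{Kp}
\end{equation}
In the closed strip $|{\rm Im}\,\zeta|\le\pi q<\pi/2$, so
${\rm Re}\cosh\zeta>0$ and the radicand avoids $(-\infty,0]$. Hence $K_P'$ is
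analytic there, and it grows at most as $e^{q|t|}$. The function
$h(c)=cF=K_P'(t)/[2\sinh(t/2)]$ is even in $t$ and thus analytic in the cut
plane. Its value at $c=0$, that is at $t=i\pi$, is
\begin{equation}
A=\frac{K_P'(i\pi)}{2i}=\sigma^2\,\frac{\sin\pi q}{2q\,\omega},\qquad
\omega=\sqrt{1-b\sin^2(\pi q/2)} .
\end{equation}
The quotient $[h(c)-A]/c$ falls as a power at infinity and has at most an inverse
square root singularity at $c=-1$. The upper edge of the cut, $c=-\cosh u+i0$,
corresponds to $t=2u+2\pi i$ with $u>0$, where $h=-K_P'/(2\sinh u)$. Cauchy's
formula for the quotient then gives
\begin{equation}
F=\frac Ac-\int_0^\infty\frac{\psi(u)\,du}{\cosh u\,(c+\cosh u)},\qquad
\psi(u)=\frac1{2\pi}\,{\rm Im}\,K_P'(2u+2\pi i).
\label{disp}
\end{equation}

\par
The function $\psi$ is positive. Indeed, at $\zeta=qu+i\pi q$ the phases of
$\sinh\zeta$ and $\cosh\zeta$ both lie in $(0,\pi/2)$. The phase of the square
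root in (\ref{Kp}) lies between zero and that of $\cosh\zeta$. So the phase of
$K_P'$ lies in $(0,\pi)$. Next we use, with $y=\cosh u$, the identity
\begin{equation}
\frac1{c+y}=\frac12\int_0^\infty\frac{dw}{(1+w)^{3/2}\sqrt{c^2+y^2w}} ,
\label{id}
\end{equation}
which is checked by differentiating $\sqrt{(c^2+y^2w)/(1+w)}$ with respect to
$w$. For $x=1/(1+y^2w)$ we have $(c^2+y^2w)^{-1/2}=\sqrt x\,(1+xv)^{-1/2}$. Thus
(\ref{id}) is of the form (\ref{mom}) with a positive density on $0<x<1$, while
$A/c$ is of this form with a point mass at $x=1$. The measure of the plasma is
therefore
\begin{equation}
d\nu_P(x)=A\,\delta(x-1)\,dx-d\mu(x),
\label{nuP}
\end{equation}
where $\mu$ has a strictly positive density on $(0,1)$ and no point masses.
Setting $v=0$ shows that its total mass is $A-\sigma^2$.

\par
The role of the value $q=1/2$ is easy to understand. A pion source with $p=1/2$
has $K=N[\cosh(t/2)-1]$, the same as independent particles of charge $1/2$, and
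this is the smallest charge which pions can imitate. For $b\to0$ and
$1/2\le q<1$ the relation (\ref{disp}) still holds, but
$\psi\propto\sin2\pi q\le0$. Such a gas, for example a classical gas of $u$
quarks, is hadronic by itself.

\par
Let us add to the plasma an arbitrary independent direct component with a
positive measure $\nu_D$ and with $n_D$ pions in the bin, so that
$r=n_D/(n_D+n_P)$. We say that the plasma is {\it hidden} if the cumulants of the
mixture are hadronic. Polynomials are dense among continuous functions on
$[0,1]$, so the moments determine a signed measure uniquely. By (\ref{nuP}), the
plasma is hidden if and only if
\begin{equation}
\nu_D\ge\mu .
\label{dom}
\end{equation}

\par
It remains to count the pions which this requires. A canonical source puts
$1/(1-p)$ pions into the bin per unit of variance, and neutral pairs put in at
least one. At a given $x$ the smallest such number, reached for $p\le1/2$, is
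\begin{equation}
g(x)=\frac2{1+\sqrt{1-x}} .
\end{equation}
Hence $n_D\ge\int g\,d\nu_D$, and (\ref{dom}) requires
$n_D\ge n_*\equiv\int g\,d\mu$. Equality is attained by $\nu_D=\mu$, and further
sources may be added freely. The integral can be done without knowing $\mu$,
because the integrand of (\ref{had}) equals $-2g(x)$ at $v=-1$. This gives
$K_P(i\pi)=-4A+2n_*$, or
\begin{equation}
n_*=2A+\tfrac12K_P(i\pi)=2A-\tfrac12N_P(1-\omega).
\label{nstar}
\end{equation}
Dividing by $n_P$ we obtain our main result. {\it A direct component which hides
the plasma in all cumulants exists if and only if $r\ge r_*$, where}
\begin{equation}
\frac{r_*}{1-r_*}=(1-p)\left[\frac{q\sin\pi q}{\omega}
-\frac{1-\cos\pi q}{1+\omega}\right].
\label{main}
\end{equation}
For $q=1/3$ and $p\to0$ the right-hand side is $(2\sqrt3-3)/12$, so that
$r_*=3.7\%$. For $p=0.2$ and $p=0.5$ we find $4.1\%$ and $3.2\%$. If the plasma
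conserves charge locally, in independent domains with different $p$, one simply
sums $A$, $\mu$ and $n_*$ over the domains.

\par
At the threshold the mixture has the cumulants of a single pion source with
$p=1/2$ and variance $A$. The imitation extends to $R$. This source puts $2A$
pions into the bin, and $2A\le n_P+n_*$ by (\ref{nstar}), since
$\omega\ge|1-2p|$. The difference can be supplied by neutral pairs lying entirely
inside the bin.

\par
Below the threshold a single observable detects the plasma for all direct
components with a given $r$. The Taylor coefficients of $g$ are positive. If
$g_m$ is its Taylor polynomial of degree $m$, then $f_m=(1-x^m)g_m$ is
non-negative on $[0,1]$, vanishes at $x=1$, and increases to $g$ for $x<1$. Thus
$M[f_m]\ge0$ for all hadronic cumulants, whereas for the mixture
\begin{equation}
M[f_m]\le n_D-\int f_m\,d\mu\;\longrightarrow\;n_D-n_*<0
\qquad(m\to\infty).
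\end{equation}
The simplest test of this type is $M[1-x]=(4\kappa_4-\kappa_2)/3$. For $q=1/3$
and $p\to0$ it is at most $n_D-5n_P/243$, which is negative for
$r<5/248\approx2.0\%$. All the higher cumulants together extend this range only
to $3.7\%$.

\par
The outcome is quite different if the direct pions come from a finite number of
sources, as in Ref.~\cite{FW}. Let their values of $x$ be $x_1,\dots,x_J$, and
take $f(x)=(1-x)\prod_j(x-x_j)^2$. Again $M[f]\ge0$ for all hadronic cumulants.
In the mixture both the direct pions and the point mass in (\ref{nuP}) drop out,
leaving
\begin{equation}
M[f]=-\int(1-x)\prod_{j=1}^J(x-x_j)^2\,d\mu(x)<0 .
\label{wit}
\end{equation}
This value does not depend on the number of direct pions. Nor is it necessary to
know the $x_j$. By (\ref{wit}) the matrix $M_{i+j}-M_{i+j+1}$, $0\le i,j\le J$,
has a negative eigenvalue, while for hadronic cumulants it has none. Since $f$
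has degree $2J+1$, {\it the cumulants up to order $4J+4$ reveal the plasma for
every $r<1$.} When all the acceptances tend to zero, $f=x(1-x)$ is enough. For
$q=1/3$ one then has $5\kappa_4-\kappa_2-4\kappa_6=-40\sigma^2/81$, in conflict
with (\ref{six}) at any dilution.

\par
In general the order $4J+4$ cannot be lowered. The Gauss rule \cite{Sze} for the
measure $(1-x)d\mu$ has nodes $x_1,\dots,x_J$ in $(0,1)$ and weights
$\lambda_j>0$. It is exact for polynomials of degree below $2J$, and it
underestimates the integrals of higher powers of $x$. Let us place direct sources
at these nodes, with $p<1/2$ and variances $w_j=\lambda_j/(1-x_j)$. For any $f$
of degree at most $2J$, the rule applied to $[f(x)-f(1)]/(1-x)$ gives
\begin{equation}
M[f]=Af(1)-\int f\,d\mu+\sum_jw_jf(x_j)=f(1)\Big(\sigma^2+\sum_jw_j\Big).
\end{equation}
Hence {\it all cumulants of order below $4J+4$ are those of one pion source with
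$p=1/2$.} Moreover, $g/(1-x)$ has positive Taylor coefficients, so
$n_D=\sum_jw_jg(x_j)\le n_*$. Up to any prescribed order, the plasma can thus be
hidden by finitely many sources with $r\le r_*$.

\par
In the original model of Ref.~\cite{FW} one direct source and the plasma share a
common charge constraint. For Poissonian input multiplicities and $0<p<1$, the
usual saddle point evaluation \cite{SAM,SAM3} gives
\begin{align}
K(t)=\min_\phi\Big\{&N_D\big[p\cosh(t+\phi)+(1-p)\cosh\phi-1\big]\nonumber\\
&+N_P\big[p\cosh q(t+\phi)+(1-p)\cosh q\phi-1\big]\Big\}.
\end{align}
Here too the plasma is never hidden. Minimizing the two terms separately gives
$K\ge K_D+K_P$, where $K_D=N_D(\sqrt{1+bv}-1)$. Inserting the minimizer of the
first term, $\phi=-t/2+O(1)$, gives $K\le K_D+O(e^{qt/2})$ for $t\to\infty$. It
follows that $K/\sqrt v\to C=N_D\sqrt b$, while
$K-C\sqrt v\ge K_P-N_D\to\infty$. But for (\ref{had}) the ratio $K/\sqrt v$
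increases with $v$ and never exceeds its limit. Both generating functions are
analytic on the real axis, so they cannot have the same cumulants. One of the
inequalities (\ref{crit}) must therefore fail for every $r<1$, although this
argument does not tell at which order.

\par
The smallness of $r_*$ is not peculiar to effective quarks. A free gas of
massless $u$, $d$, $s$ quarks and gluons, with quantum statistics, has in the
grand canonical limit $K_P=\sigma^2[t^2/2+t^4/(12\pi^2)]$. Eq.~(\ref{disp})
applies with $A=\pi\sigma^2/3$ and $\psi=\sigma^2(4u^2/\pi^2-1/3)$. Now $\psi$ is
negative for $u<u_0=\pi/\sqrt{12}$, and we split $\mu=\mu_+-\mu_-$ accordingly.
The mass of $\mu_-$ is at most $\frac12\int_0^{u_0}|\psi|\,du=\sigma^2u_0/9$. The
choice $\nu_D=\mu_+$ hides the plasma. By $g\le2$ and the first equality in
(\ref{nstar}), it needs
\begin{equation}
n_D\le\sigma^2\left(\frac{2\pi}3-\frac{5\pi^2}{24}+\frac{2u_0}9\right)
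<0.24\,\sigma^2 .
\end{equation}
On the other hand, $M[1-x]<0$ whenever $n_D<\sigma^2(1-8/\pi^2)/3$. For the
customary value $s=\sigma^2/n_P=1/4$ the threshold thus lies between $1.5\%$ and
$6\%$.

\par
The two simplest tests do not require large sources. With $L=I_1/I_0$ and its
derivatives taken at $N$, the exact form of (\ref{one}) gives
\begin{equation}
M_0=\frac{Nx}4L,\quad M_1=\frac{Nx^2}4(L-NL'),\quad
M_2=\frac{Nx^3}4\Big(L-NL'+\frac{N^2}3L''\Big).
\end{equation}
The function $L(z)$ obeys $L'=1-L/z-L^2$, and hence
\begin{equation}
L'''=-(1/z+2L)L''-2(L-zL')/z^3-2L'^2 .
\end{equation}
Since $L=z/2-z^3/16+\dots$, we have $L''<0$ for small $z$. At a first zero of
$L''$ we would have $L-zL'>0$ and so $L'''<0$, which is impossible. Thus $L$ is
concave and $L-zL'>0$. Being also positive for all $z>0$, it has $L'\ge0$. It
follows that $M_0\ge M_1\ge M_2$. {\it The inequalities $4\kappa_4\ge\kappa_2$
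and $4\kappa_6\le5\kappa_4-\kappa_2$ are exact for sources of any size.}

\par
The first of them also survives arbitrary independent decays. Let each positive
particle deposit in the bin a random integer charge $X$, with central moments
$m_2$ and $m_4$, and let each negative one deposit a charge distributed as $-X$.
The number of pairs has mean $\langle n\rangle=NL/2$ and variance
$D_n^2=N(L+NL')/4\ge\langle n\rangle/2$ (compare Ref.~\cite{BGGZ}). Therefore
\begin{equation}
\kappa_2=2\langle n\rangle m_2,\qquad
\kappa_4=2\langle n\rangle(m_4-3m_2^2)+12D_n^2m_2^2\ge2\langle n\rangle m_4 .
\end{equation}
Let $\alpha$ be the fractional part of $\langle X\rangle$, and let
$d=X-\langle X\rangle$. The product $d(d+\alpha)(d+\alpha-1)(d+1-2\alpha)$
vanishes at $d=-\alpha$ and $d=1-\alpha$. At the other allowed values of $d$ no
two of its factors have opposite signs. Its average,
$m_4-[1-3\alpha(1-\alpha)]m_2$, is then non-negative, so $m_4\ge m_2/4$. Neutral
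Poisson clusters have $\kappa_4\ge\kappa_2$, because $X^4\ge X^2$. Finally,
averaging over event classes with $\langle Q\rangle=0$, for instance over
volumes, only adds to $\kappa_4$ three times the variance of $\kappa_2$. In all
these cases $4\kappa_4\ge\kappa_2$.

\par
Our other results have a narrower scope. They concern the cumulants in one bin,
for neutral sources of fixed volume. As in Ref.~\cite{FW}, the migration of the
plasma charge after hadronization is neglected. Bose statistics, interactions and
many-body decays are not contained in (\ref{had}). Admitting them as further
options could lower $r_*$ and spoil (\ref{wit}), but could not raise $r_*$.
Conversely, independent knowledge of the acceptances, or data from several bins,
may exclude an imitation which one bin allows. The statistical error of
(\ref{wit}) also grows with the direct multiplicity, although its value does not.

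\par
To sum up, the dilution law (\ref{FW}) has been extended to a criterion involving
all the cumulants of charge. Ideal hadronic sources fill exactly the region
(\ref{crit}). A mixture with QGP stays outside this region for every direct
component if $r<r_*$, and for every $r<1$ if the direct sources are finite in
number. Above the threshold (\ref{main}), which is only a few percent, a suitable
spread of direct sources brings the mixture inside. No function of these
cumulants can then establish the plasma without additional information on the
hadronic sources.
\\

\noindent{\bf Acknowledgements}
\par
The two-component model is due to Fia{\l}kowski and Wit \cite{FW}. The idea of
cancelling hadrons in a combination of cumulants comes from lattice QCD
\cite{Baz}, and that of excluding a whole class of models by the signs of such
combinations comes from electron counting statistics \cite{KFB}.

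\end{document}
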